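\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{\mathfrak{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\pow}{pow}

\begin{document}

\title{The Detection Boundary of Valid Autocorrelation Robust Tests for Means and Trends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{PP19} showed that the usual autocorrelation robust trend tests have size one. We determine how much power a valid test can have. If a test for the slope of a linear trend is to keep its level, even only asymptotically, for every stationary Gaussian or linear error process with a spectral density, then the smallest detectable slope is of order $n^{-5/4}$ instead of $n^{-3/2}$. A simple test attains this order. For the mean, validity under $p$-summable autocovariances leads to the order $n^{-3/(4p+2)}$. Both are cases of one formula that covers all coefficients of polynomial and cyclical trends. For Gaussian errors obeying a known bound on the variance, or on the spectral mass near frequency zero, we give a test whose size is known exactly at every sample size. We also find the asymptotic power envelope over all tests, including its constant, and attain it without knowledge of the spectral density.
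\end{abstract}

\section{Introduction}

Autocorrelation robust tests for a mean or a deterministic trend are meant for situations in which little is known about the errors beyond stationarity. Building on \citet{PP16} and \citet{PP18}, \citet{PP19} proved that a large class of such tests has size one, whatever the critical value, once the errors may be arbitrary Gaussian AR(2) processes plus white noise. The class contains the conventional tests based on nonnegative long-run-variance estimators, as well as the tests of \citet{V98} and those recommended by \citet{BV05}.

This leaves three questions. Is the failure due to the form of the test statistics, or would any test with the usual power fail? Is it due to asking for uniformity, or does it persist for a fixed error process as $n\to\infty$? And what can be learned about a trend by a test that does not fail?

The positive results in the literature do not answer these questions, because they prescribe the shape of the spectrum near frequency zero. \citet{M14}, \citet{LLS21}, and \citet{D24} study optimal tests for a mean under smoothness conditions or bounds on persistence. \citet{E20} treats trends with an autoregressive root near unity. \citet{R05} and \citet{MP13} allow long memory of a regularly varying form. For large nonparametric classes the available results are impossibility statements, see \citet{P02} and \citet{M08}.

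In the present paper we answer all three questions. Every test with the usual power fails, it fails already for a fixed and topologically generic error process, and valid tests exist at a slower rate, which we determine. For the $j$-th coefficient of a trend of degree $d$, and for tests that are asymptotically valid for all Gaussian (or all linear) errors with autocovariances in $\ell^p$, $1<p\le\infty$, the detection boundary under short memory errors is
\[
n^{-(d+3/2)(2j+1/p)/(2d+2+1/p)}.
\]
The case $p=\infty$ places no restriction on the spectral density. The following table lists the leading cases. Its first row is classical \citep{G54}, and the others are proved in Section \ref{sec:trend}. ``None'' means that no shrinking alternative can be detected.
\begin{center}
\begin{tabular}{lcc}
\hline
Errors for which the test must be valid & mean ($d=0$) & slope ($d=1$)\\
\hline
Gaussian, continuous positive spectral density & $n^{-1/2}$ & $n^{-3/2}$\\
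Gaussian or linear, autocovariances in $\ell^p$ & $n^{-3/(4p+2)}$ & $n^{-(10p+5)/(8p+2)}$\\
Gaussian or linear, arbitrary spectral density & none & $n^{-5/4}$\\
stationary, arbitrary spectral density & none & $n^{-1}$\\
\hline
\end{tabular}
\end{center}
If a bound on the variance or on the low-frequency spectral mass is known, size can be controlled in finite samples, and we then solve the problem including constants. For example, suppose the errors are Gaussian with variance at most $M$ and are otherwise unrestricted. If they in fact have short memory, variance $\sigma^2<M$, and long-run variance $\tau^2$, the smallest slope that any test of size $5\%$ can detect with power $80\%$ is asymptotically
\[
B\,\{720\,(M-\sigma^2)\,\tau^2\}^{1/4}\,n^{-5/4},\qquad B\approx 2.59 .
\]
A test that uses neither $\sigma^2$ nor $\tau^2$ achieves this.

The exponent $5/4$ has a simple origin. A Gaussian cycle with amplitude $A$ and frequency $\omega\ll1/n$ produces a slope of order $A\omega$ and a curvature of order $A\omega^2$. The curvature is visible once it exceeds $n^{-5/2}$. For bounded $A$, the largest slope that can be imitated without a trace is thus of order $n^{-5/4}$. Our tests accordingly studentize the slope by the square root of the fitted curvature. The sharp lower bound needs a second device: the original spectrum is altered so that almost all noise is removed from the fitted curvature, which leaves room for a larger hidden cycle.

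Several ingredients have precedents. Superfluous polynomial regressors serve as a diagnostic for persistence in \citet{Pa90} and \citet{V98}. Our variance inequality extends the $L^2$ Landau--Kolmogorov inequality of \citet{HLP52}, and the independence argument behind the exact test is that of \citet{Pi39}. That valid inference is limited by what cannot be detected is a familiar principle in nonparametric statistics \citep{CL04,RV06}. The largest point mass compatible with given autocovariances is a classical object \citep{GS58}. Negative results for a fixed distribution are commonly obtained by successive perturbation, see \citet{AN98}, \citet{M08}, and, recently, \citet{S26}. To our knowledge the rates for Gaussian and linear errors, the tests, and the power envelope are new.

Section \ref{sec:frame} sets out the framework. Section \ref{sec:size} gives the exact test, and Section \ref{sec:power} the power envelope. Section \ref{sec:trend} drops the known bound and treats polynomial and cyclical trends with Gaussian, linear, and general stationary errors. Proofs are collected in the appendices.

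\section{Framework}\label{sec:frame}

\subsection{The model and basic notation}

Fix an integer $d\ge0$ and put $m=d+1$. We observe
\begin{equation}\label{model}
Y_t=\sum_{j=0}^d\beta_j\frac{t^j}{j!}+u_t,\qquad t=1,\dots,n,\quad n>m .
\end{equation}
Unless stated otherwise, $(u_t)$ is a zero mean stationary Gaussian process with spectral density $f$. A spectral density is an even, nonnegative, integrable function on $[-\pi,\pi]$ that is not almost everywhere zero. It is not normalized. With $\iota$ the imaginary unit, we write
\[
\gamma_f(k)=\int_{-\pi}^{\pi}e^{\iota k\omega}f(\omega)\,d\omega,\qquad
F_f(\lambda)=\int_{-\lambda}^{\lambda}f(\omega)\,d\omega .
\]
The covariance matrix $\Sigma(f)$ of $u=(u_1,\dots,u_n)'$ is positive definite. Expectations are denoted by $E_{\beta,f}$.

A test is any Borel function $\varphi:\mathbb R^n\to[0,1]$, and no invariance is assumed. For the hypothesis $\beta_j=0$, its size over a set $\FF$ of spectral densities is $\sup\{E_{\beta,f}\varphi:\beta_j=0,\ f\in\FF\}$. Its guaranteed power at distance $b$, when the errors have spectral density $f$, is
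\[
\pow_j(\varphi,b,f)=\inf\{E_{\beta,f}\varphi:|\beta_j|\ge b\}.
\]

Let $\FF_+$ be the set of continuous and strictly positive spectral densities. Let $\FF_{\rm MA}\subset\FF_+$ consist of the strictly positive trigonometric polynomials, which correspond to invertible moving averages of finite order. Validity will be required over one of the much larger sets
\begin{align*}
\FF(a,M)&=\{f:F_f(\lambda)\le M\lambda^a\text{ for }0<\lambda\le\pi\}, && 0\le a<1,\ M>0,\\
\FF^p&=\{f:\gamma_f\in\ell^p(\mathbb Z)\}, && 1<p\le\infty .
\end{align*}
Thus $\FF(0,M)$ only bounds the variance by $M$, and $\FF^\infty$ is the set of all spectral densities. We give $\FF^p$ the metric induced by the norm $\|f\|_{L^1}+\|\gamma_f\|_{\ell^p}$. The exponents that govern our results are
\[
\theta_j=\frac{2j+a}{2m+a}\quad(0\le j\le d),\qquad\theta=\theta_d,
\]
where $a=1/p$ when $\FF^p$ is under discussion. Finally, $Z,Z_1,Z_2$ denote standard normal variables, with $Z_1$ and $Z_2$ independent, and $H(x)=\Pr(|Z|\le x)$, $\bar H=1-H$.

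\subsection{A class of statistics}

Let $(\Delta y)_t=y_{t+1}-y_t$ and $N=n-m$. Define positive weights summing to one by
\[
w_t\propto\prod_{i=0}^{m-1}(t+i)(N+1-t+i),\qquad t=1,\dots,N,
\]
and set
\[
V_i=\sum_{t=1}^Nw_t(\Delta^iY)_t\quad(0\le i\le m),\qquad\check\beta=V_d+\tfrac12V_m .
\]
The statistic $V_m$ does not depend on $\beta$, and $\check\beta$ is unbiased for $\beta_d$. We write $V_i(x)$, $\check\beta(x)$, etc., when a statistic is evaluated at a vector $x$ in place of $Y$. The symbol $\lesssim$ denotes inequality up to a factor that does not depend on $n$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $V_m=c_n'Y$ is the least squares coefficient of $t^m/m!$ when this regressor is added to \eqref{model}. Moreover, $\|c_n\|^2\sim Jn^{-2m-1}$, where $J=(2m+1)\{(2m)!/m!\}^2$.
\item Uniformly in $f$, $\Var V_i\lesssim n^{-2i}\int\min\{1,(n\omega)^{-2}\}f(\omega)\,d\omega$ for $0\le i\le m$.
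\item For $0\le j\le d$, exactly one combination $\tilde\beta_j=\sum_{i=j}^dk_{ji}V_i$ is unbiased for $\beta_j$, and $|k_{ji}|\lesssim n^{i-j}$.
\end{enumerate}
\end{lemma}

We have $J=12$ for the mean and $J=720$ for a linear trend.

\section{A result on size}\label{sec:size}

In this section and the next we test $\beta_d=0$ and assume $d+a>0$, so that $0<\theta<1$. Define
\[
I_j=\frac{a+2j(d/m)^{j+a/2}}{2j+a}\quad(j=d,m),\qquad
\Psi_M(s)=\bigl(I_dI_m^{-\theta}M^{1-\theta}\bigr)^{1/2}s^\theta .
\]
For $a=0$ this is simply $\Psi_M(s)=M^{1/(2m)}s^{d/m}$.

\begin{theorem}\label{thm:size}
For every $n>m$ and every $C>0$, the test that rejects if $|\check\beta|>C\,\Psi_M(|V_m|)$ has size exactly
\[
\Pr\bigl(|Z_1|>C|Z_2|^\theta\bigr)
\]
over $\FF(a,M)$.
\end{theorem}

\begin{remark}
(i) \emph{(Linear trend)} Let $d=1$, and suppose only that the standard deviation of the errors is at most $\bar\sigma$. Then $\check\beta\pm C(\bar\sigma|V_2|)^{1/2}$ is a confidence interval for the slope that is valid for every $n$ and every autocorrelation function arising from a spectral density. Numerically, $C\approx3.98$ gives $95\%$ coverage. There is no bandwidth to choose.

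(ii) The size-one results of \citet{PP19} let the scale of the errors vary freely. Theorem \ref{thm:size} shows that, for $d\geq 1$, a bound on the scale is enough to restore control. The bound enters the interval in (i) only through $\bar\sigma^{1/2}$.
\end{remark}

\section{Results concerning power}\label{sec:power}

\subsection{The power envelope under short memory}

Fix a level $\alpha$ and a target power $q$ with $0<\alpha<q<1$, and let $z=H^{-1}(q)$. Put
\[
G(b,x,s)=\bar H(bs^{-\theta})\,H(x/s).
\]
The function $b\mapsto\max_{s\ge1}G(b,z,s)$ decreases continuously and strictly from $q$ to $0$ on $(0,\infty)$. We define $B=B(\alpha,q,\theta)$ by
\begin{equation}\label{B}
\max_{s\ge1}G(B,z,s)=\alpha .
\end{equation}
Call $f\in\FF_+$ \emph{interior} if $F_f(\lambda)<M\lambda^a$ for all $0<\lambda\le\pi$. For such $f$ let $M_f=M$ if $a>0$ and $M_f=M-\gamma_f(0)$ if $a=0$, and set
\[
s_n(f)=\{2\pi f(0)Jn^{-2m-1}\}^{1/2},\qquad\rho_n(f)=\Psi_{M_f}(s_n(f)).
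\]

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item Let $\varphi_n$ be any tests of size at most $\alpha$ over $\FF(a,M)$. For every interior $f$ and every $0<b<B$,
\[
\limsup_{n\to\infty}\pow_d(\varphi_n,b\rho_n(f),f)<q .
\]
\item There are tests $\varphi_n^*$, of size at most $\alpha$ over $\FF(a,M)$ for every $n$, such that for every interior $f$ and every $b>B$,
\[
\liminf_{n\to\infty}\pow_d(\varphi_n^*,b\rho_n(f),f)\ge q .
\]
\end{enumerate}
\end{theorem}

Letting $q$ vary traces out the whole envelope. The tests $\varphi_n^*$ depend on $(d,a,M,\alpha,q)$ but not on $f$. They are built from three ingredients.

First, let $\hat u$ be the residual vector of the regression of degree $m$. Let $P$ be the orthogonal projection onto the $k=2\lfloor\sqrt n\rfloor$ sine and cosine vectors with frequencies $2\pi l/n$, $1\le l\le k/2$. We estimate $s_n(f)$ by $\hat s=\|c_n\|\,\|P\hat u\|/\sqrt k$.

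Second, let $\hat M=M$ if $a>0$. If $a=0$, apply to $Y$ the finite filter with transfer function $\{1-\cos^{k}(\omega/2)\}^m$, which removes the trend. Call the output $y_1,\dots,y_{n'}$, where $n'=n-km$, and put
\[
Q=\sup_\omega\Bigl|\frac1{n'}\sum_ty_te^{\iota t\omega}\Bigr|,\qquad
\hat M=\max\Bigl\{0,\ M-\frac1{n'}\sum_ty_t^2+Q\log n+\frac1n\Bigr\}.
\]

Third, let $z_*$ be the smallest $x\ge z$ with $xH'(x)/H(x)\le\theta BH'(B)/\bar H(B)$, and let $\kappa=q/H(z_*)$.

The test $\varphi_{n,C}$ rejects with probability $\kappa$ if
\begin{equation}\label{opt}
|V_m|\le z_*\hat s\qquad\text{and}\qquad|\check\beta|>C\,\Psi_{\hat M}(\hat s)+n(\log n)^2\hat s,
\end{equation}
and accepts otherwise. We take $\varphi_n^*=\varphi_{n,C_n}$, where $C_n\geq0$ is the smallest critical value giving size at most $\alpha$. [Size is right-continuous in $C$. For the finitely many $n$ for which the construction may be undefined we put $\varphi_n^*=0$.]

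\begin{remark}
(i) \emph{(Linear trend)} For $d=1$ and $a=0$ we have $\theta=1/2$ and $\rho_n(f)=\{720\,M_f\,2\pi f(0)\}^{1/4}n^{-5/4}$. For $\alpha=0.05$ and $q\ge1/4$, numerical evaluation gives $B\approx2.29\sqrt z$ and $\kappa=1$, so that no randomization occurs. The test of Theorem \ref{thm:size} reaches power $q$ at about $3.98\sqrt z\,\Psi_M(s_n(f))$.

(ii) If $f$ were known, $\beta_d$ could be tested at distance $n^{-d-1/2}$. Since $a<1$, $\rho_n(f)$ is larger by a power of $n$. That power is small, and we do not claim that the limit is accurate in moderate samples.
\end{remark}

\subsection{Long memory}

The simpler test of Theorem \ref{thm:size} has the optimal rate for every degree of long memory allowed by the model, although it estimates no memory parameter.

\begin{theorem}\label{thm:long}
Let $f\in\FF(a,M')$ for some $M'<M$, and suppose $f(\omega)|\omega|^{2\delta}$ is bounded away from $0$ and $\infty$ for some $0\le\delta<1/2$. Put $r_n=n^{-\theta(d+3/2-\delta)}$.
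\begin{enumerate}
\item If $b_n/r_n\to\infty$, the tests $\varphi_n$ of Theorem \ref{thm:size} satisfy $\pow_d(\varphi_n,b_n,f)\to1$.
\item If $b_n/r_n\to0$, all tests $\varphi_n$ of size at most $\alpha$ over $\FF(a,M)$ satisfy $\limsup\pow_d(\varphi_n,b_n,f)\le\alpha$.
\end{enumerate}
\end{theorem}

\section{Consequences for testing trends when no bound is known}\label{sec:trend}

We now ask only for the kind of validity that is customary in the trend testing literature: the level must be kept asymptotically for each fixed error process. Throughout this section $1<p\le\infty$, $a=1/p$, $0\le j\le d$, and
\[
r_n=n^{-\theta_j(d+3/2)}.
\]

\subsection{Polynomial regressors}

The negative results below use Gaussian errors only. The positive result holds under the following assumption.

\begin{assumption}\label{ass:lin}
$u_t=\sum_{i\in\mathbb Z}\psi_i\varepsilon_{t-i}$ with $0<\sum\psi_i^2<\infty$, where the $\varepsilon_t$ are martingale differences with conditional variance one and uniformly integrable squares.
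\end{assumption}

This covers every Gaussian process with a spectral density. It also covers the stationary errors of \citet{V98} with the summability condition on the coefficients removed. Let $n\hat\sigma^2$ be the residual sum of squares in \eqref{model}, and define
\[
T_n=\frac{|\tilde\beta_j|}{\hat\sigma^{1-\theta_j}\bigl(|V_m|+\hat\sigma n^{-m-1/2}\bigr)^{\theta_j}},
\]
with $T_n=0$ if $\hat\sigma=0$. This statistic is scale invariant and does not depend on the coefficients other than $\beta_j$.

\begin{theorem}\label{thm:poly}
\begin{enumerate}
\item Let the errors satisfy Assumption \ref{ass:lin} with spectral density $f\in\FF^p$. If $\beta_j=0$, then $T_n\to0$ in probability. If $f$ is also bounded and $b_n/r_n\to\infty$, then $\inf_{|\beta_j|\ge b_n}\Pr(T_n>C)\to1$ for every $C$.
\item Let $\varphi_n$ be any tests with $\limsup E_{0,f}\varphi_n\le\alpha$ for every $f\in\FF^p$, and let $b_n/r_n\to0$. For every $\epsilon>0$ there is an open dense set $U\subseteq\FF^p$ such that
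\[
\limsup_{n\to\infty}\pow_j(\varphi_n,b_n,f)\le\alpha+\epsilon\qquad\text{for all }f\in U\cap\FF_+ .
\]
In particular, this bound holds on a dense subset of $\FF_{\rm MA}$.
\item Let $\theta_j>0$ and $\liminf b_n/r_n<\infty$. Let $\varphi_n$ be any tests with $\pow_j(\varphi_n,b_n,f)\to1$ for every $f\in\FF_{\rm MA}$. Then
\[
\limsup_{n\to\infty}E_{0,f}\varphi_n=1
\]
for all $f$ in a dense $G_\delta$ subset of $\FF^p$.
\end{enumerate}
\end{theorem}

Parts 1 and 3 give a necessary and sufficient condition.

\begin{corollary}
Let $\theta_j>0$ and $0<\alpha<1$. Tests that have asymptotic level $\alpha$ for every $f\in\FF^p$, and satisfy $\pow_j(\varphi_n,b_n,f)\to1$ for every $f\in\FF_{\rm MA}$, exist if and only if $b_n/r_n\to\infty$.
\end{corollary}

\begin{remark}\label{rem:poly}
(i) \emph{(Existing tests)} The rate $r_n$ exceeds $n^{-j-1/2}$ by a power of $n$. Part 3 therefore applies to every test that keeps the classical rate under moving average errors. It does not matter whether the test uses a long-run-variance estimator, self-normalization, resampling, or a correction for unit roots or long memory.

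(ii) \emph{(Size control without a known scale)} $T_n^2$ is a nonsphericity-corrected F-type statistic, so its size over all spectral densities is one for each $n$ by Theorem 5.1 of \citet{PP19}. One inequality changes this. Let $j=d$ and $p=\infty$, and suppose that the errors are Gaussian with $\gamma_f(1)/\gamma_f(0)\le\bar\rho$ for some $\bar\rho<1$. Then a critical value depending only on $(d,\alpha,\bar\rho)$ gives size at most $\alpha$ for all $n$.
\end{remark}

\subsection{Cyclical trends}

Fix $\omega_0\in(0,\pi)$ and replace the trend in \eqref{model} by
\begin{equation}\label{cyc}
\operatorname{Re}\Bigl(e^{\iota\omega_0t}\sum_{j=0}^d\beta_jt^j/j!\Bigr),\qquad\beta\in\mathbb C^{d+1}.
\end{equation}
Let $R$ be the polynomial of degree less than $2m$ such that $R-2$ has a zero of order at least $m$ at $1$, and $R$ has a zero of order at least $m$ at $e^{-2\iota\omega_0}$. Let $Y^*$ be the series obtained by applying $R(1+\Delta)$ to $(e^{-\iota\omega_0t}Y_t)$. Define $T_n$ as before, with $\tilde\beta_j$ and $V_m$ computed from $Y^*$, and with $\hat\sigma$ computed from the regression \eqref{cyc}.

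\begin{theorem}\label{thm:cyc}
All three parts of Theorem \ref{thm:poly} hold for the trend \eqref{cyc}, with the same $r_n$.
\end{theorem}

\subsection{General stationary errors}

Assumption \ref{ass:lin} cannot be dropped. A nonlinear process can follow a polynomial exactly over long stretches, and then the fitted curvature gives no warning.

\begin{theorem}\label{thm:gen}
Consider model \eqref{model}.
\begin{enumerate}
\item For all zero mean weakly stationary errors with spectral density in $\FF^p$, we have $\tilde\beta_j-\beta_j=o_P(n^{-j-a/2})$. Hence, for each $c>0$, the test $|\tilde\beta_j|>cn^{-j-a/2}/2$ has null rejection probability tending to zero and is uniformly consistent against $|\beta_j|\ge cn^{-j-a/2}$.
\item Let $b_n=o(n^{-j-a/2})$. Suppose the tests $\varphi_n$ are uniformly consistent against $|\beta_j|\ge b_n$ for every zero mean, strictly stationary, finitely dependent error process with finite variance. Then there is a zero mean, strictly stationary, ergodic error process with spectral density in $\FF^p$ for which $\limsup E\varphi_n=1$ at $\beta=0$.
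\end{enumerate}
\end{theorem}

\appendix

\section{Appendix: Proofs and auxiliary results for Sections \ref{sec:frame} and \ref{sec:size}}

Vectors are extended by zeros to sequences on $\mathbb Z$ where needed, and $x^\wedge(\omega)=\sum_tx_te^{\iota t\omega}$. We put $\chi(\omega)=2|\sin(\omega/2)|$, so that $2|\omega|/\pi\le\chi\le|\omega|$ on $[-\pi,\pi]$. By the Cauchy--Schwarz inequality, a sequence supported on $l$ consecutive integers satisfies
\begin{equation}\label{poinc}
\|x\|\le l\,\|\Delta x\| .
\end{equation}

\noindent\textbf{Proof of Lemma \ref{lem:basic}:} 1. The $t$-th entry of $c_n$ is $\sum_{i=0}^m(-1)^{m-i}\binom miw_{t-i}$. The polynomial of degree $2m$ defining $w$ vanishes at $1-m,\dots,0$ and at $N+1,\dots,n$. Hence $c_n$ is a polynomial of degree $m$ in $t$ on $\{1,\dots,n\}$. It is orthogonal to polynomials of degree at most $d$ and has inner product one with $t^m/m!$. These properties characterize the least squares coefficient. Consequently, $\|c_n\|^{-2}$ is the residual sum of squares of $t^m/m!$ on the lower powers. The formula for $J$ follows by passing to Riemann integrals, because the monic Legendre polynomial of degree $m$ on $[0,1]$ has squared norm $(m!)^4/\{(2m+1)((2m)!)^2\}$.

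2. As $c_n$ is a polynomial of fixed degree, its entries are $\lesssim n^{-1/2}\|c_n\|\lesssim n^{-m-1}$, and so is the total variation of its extension by zeros. Thus $\chi^{m+1}|w^\wedge|=\chi|c_n^\wedge|\lesssim n^{-m-1}$. Together with $|w^\wedge|\le1$ this gives $\chi^i|w^\wedge|\lesssim n^{-i}\min\{1,|n\omega|^{-1}\}$ for $i\le m$. Now use $\Var V_i=\int\chi^{2i}|w^\wedge|^2f$.

3. The map from $(n^l\beta_l)_{l\le d}$ to $(n^iEV_i)_{i\le d}$ is upper triangular with unit diagonal and bounded entries. So is its inverse. $\blacksquare$

\medskip
Let $d+a>0$. For $L>0$ put $x_0=L\sqrt{d/m}$, and let $\mu_{M,L}$ be the measure on $[x_0,L]$ with $\mu_{M,L}([0,x])=Mx^a$ for $x_0\le x\le L$. It has no atom at zero, and direct integration gives $\int x^{2j}d\mu_{M,L}=MI_jL^{2j+a}$ for $j=d,m$.

\begin{lemma}\label{lem:LK}
Let $\mu$ be a measure on $[0,\infty)$ with $\mu([0,x])\le Mx^a$ for all $x>0$ and with $\int x^{2m}d\mu=s^2\in(0,\infty)$. Then $\int x^{2d}d\mu\le\Psi_M(s)^2$. Equality holds if $\mu=\mu_{M,L}$.
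\end{lemma}

\noindent\textbf{Proof:} The equality follows from the moments just given. For the inequality, choose $L$ such that $\int x^{2m}d\mu_{M,L}=s^2$. The function $\zeta(x)=x^{2d}-x^{2m}/L^2$ increases up to $x_0$, decreases afterwards, and vanishes at $L$. Therefore $\zeta(x)\le\int_{x_0}^L\mathbf 1\{x\le y\}|\zeta'(y)|\,dy$, with equality on $[x_0,L]$. It follows that
\[
\int\zeta\,d\mu\le\int_{x_0}^LMy^a|\zeta'(y)|\,dy=\int\zeta\,d\mu_{M,L}.
\]
Add $s^2/L^2$ to both sides. $\blacksquare$

\begin{lemma}\label{lem:var}
Let $u$ be stationary Gaussian with an arbitrary spectral measure $F$.
\begin{enumerate}
\item $\check\beta(u)$ and $V_m(u)$ are independent.
\item If $F$ has a density in $\FF(a,M)$, then $\sd\check\beta(u)\le\Psi_M(\sd V_m(u))$.
\item If $F([-\lambda,\lambda])=0$, then $\sd\check\beta(u)\le\lambda^{-1}\sd V_m(u)$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:} The variables $\sum w_t(\Delta^du)_{t+1}$ and $\sum w_t(\Delta^du)_t$ have equal variances. Their average is $\check\beta(u)$ and their difference is $V_m(u)$, which proves Part 1. Next,
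\begin{equation}\label{vars}
\Var\check\beta=\int\chi^{2d}\cos^2(\omega/2)|w^\wedge|^2dF,\qquad
\Var V_m=\int\chi^{2m}|w^\wedge|^2dF .
\end{equation}
Part 3 follows from $\cos(\omega/2)\le\chi/|\omega|$. For Part 2, let $\mu$ be the image of $\cos^{2m}(\omega/2)|w^\wedge|^2dF$ under $x=2\tan(|\omega|/2)$. The two variances are $\int x^{2d}d\mu$ and $\int x^{2m}d\mu$. Since $x\ge|\omega|$ and $|w^\wedge|\le1$, Lemma \ref{lem:LK} applies. $\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:size}:} By Lemma \ref{lem:var}, the null rejection probability equals $\Pr(v|Z_1|>C|Z_2|^\theta)$, where $v=\sd\check\beta/\Psi_M(\sd V_m)\le1$. To see that $v$ can approach one, multiply the variable of $\mu_{M,L}$ by a random sign and by an independent factor $W$, uniform on $[1,1+\epsilon]$. For small $L$ the resulting measure has a density in $\FF(a,M)$. By \eqref{vars} and the equality in Lemma \ref{lem:LK}, $v^2\to EW^{2d}/(EW^{2m})^\theta$ as $L\to0$ with $n$ fixed. Now let $\epsilon\to0$. $\blacksquare$

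\section{Appendix: Proofs and auxiliary results for Section \ref{sec:power}}

We use the following case of the theorem of \citet{G54}. If $f\in\FF_+$, then in the polynomial regression of degree $m$ both the least squares estimator and the best linear unbiased estimator of the coefficient of $t^m/m!$ have variance asymptotic to $s_n(f)^2$. We also use that, for interior $f$ and because $a<1$,
\begin{equation}\label{negl}
(\log n)^2\,n^{-d-1/2}=o(\rho_n(f)).
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm:sharp}, Part 1:} Fix an interior $f$ and write $\rho_n=\rho_n(f)$. Suppose that $\pow_d(\varphi_n,b\rho_n,f)\ge q'$ along a subsequence, to which we restrict attention, where $0<q'<1$. We shall show that
\begin{equation}\label{goal}
G(b,H^{-1}(q'),s)\le\alpha\qquad\text{for all }s\ge1 .
\end{equation}
If the limit superior in Part 1 were at least $q$, then letting $q'\uparrow q$ in \eqref{goal} would contradict $b<B$.

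By the Hunt--Stein theorem \citep[Section 8.5]{LR05}, we may replace $\varphi_n$ by a test that is invariant under addition of polynomials of degree less than $d$, without increasing its size or decreasing its guaranteed power. Such a test is a function of $(\check\beta,D)$, where $D=\Delta^mY\in\mathbb R^N$.

\emph{Step 1: removing the noise in one direction.} Let $\Gamma$ be the covariance matrix of $D$ under $f$. It is Toeplitz with spectral density $\chi^{2m}f$. Let $e$ be the vector of ones, and put
\[
\lambda_n=(e'\Gamma^{-1}e)^{-1},\qquad v=\lambda_n\Gamma^{-1}e .
\]
Then $v'D$ is the best linear unbiased estimator mentioned above, so that $e'v=1$ and $v'\Gamma v=\lambda_n\sim s_n(f)^2$. The Toeplitz matrix $\Gamma-\lambda_nee'$ is nonnegative definite by the Cauchy--Schwarz inequality. By the Carath\'eodory--Toeplitz theorem, its entries are the Fourier coefficients of a symmetric nonnegative measure $\nu_n$ on the circle. Thus
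\begin{equation}\label{quad}
\int\phi\,d\nu_n=\int\phi\,\chi^{2m}f-\lambda_n\phi(0)
\end{equation}
for all trigonometric polynomials $\phi$ of degree less than $N$.

We claim that $\nu_n([-c/n,c/n])=0$ for some $c>0$. Indeed,
\[
2\pi(\min f)\|\Delta^mv\|^2\le v'\Gamma v\lesssim n^{-2m-1}.
\]
Applying \eqref{poinc} $m$ times gives $\|v\|\lesssim n^{-1/2}$, and hence $\sum|v_t|\lesssim1$. Consequently $|v^\wedge(\omega)-1|\lesssim n|\omega|$, so $v^\wedge$ has no zero in $[-c/n,c/n]$ if $c$ is small. But $\int|v^\wedge|^2d\nu_n=0$ by \eqref{quad}. This proves the claim.

Next, for $c/n\le x\le\pi$, apply \eqref{quad} to
\[
\phi(\omega)=\Bigl|l^{-1}\sum_{t=1}^le^{\iota t\omega}\Bigr|^{2m+2},\qquad
l=\min\{\lfloor\pi/x\rfloor,\lfloor N/(m+1)\rfloor\}.
\]
We have $1/l\lesssim x$, $\phi\ge(2/\pi)^{2m+2}$ on $[-x,x]$, and $\phi\le\min\{1,|\pi/(l\omega)|^{2m+2}\}$. This gives $\nu_n([-x,x])\lesssim x^{2m+1}$. Define the spectral measure $\tilde F_n=\chi^{-2m}\nu_n$. Summing over dyadic intervals yields
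\begin{equation}\label{lin}
\tilde F_n([-x,x])\lesssim x\qquad\text{uniformly in }0<x\le\pi .
\end{equation}
Since $\lambda_n\to0$, \eqref{quad} shows that $\nu_n\to\chi^{2m}f\,d\omega$ weakly. In view of \eqref{lin}, $\tilde F_n\to f\,d\omega$ weakly. As $F_f$ is continuous, $\tilde F_n([-x,x])\to F_f(x)$ uniformly in $x$.

\emph{Step 2: a least favorable spectrum.} Fix $s\ge1$ and $0<\eta<1$. Let $G_n$ be the symmetrization of $\mu_{(1-\eta)M_f,L_n}$, where $L_n$ is determined by $\int\omega^{2m}dG_n=(s^2-\eta)\lambda_n$. Then $L_n$ is of order $n^{-(2m+1)/(2m+a)}$, so that $nL_n\to0$. Put $\sigma_n^2=\int\omega^{2d}dG_n$. By Lemma \ref{lem:LK},
\begin{equation}\label{sig}
\sigma_n/\rho_n\to(1-\eta)^{(1-\theta)/2}(s^2-\eta)^{\theta/2}.
\end{equation}
Consider
\[
F_n=\eta f\,d\omega+(1-\eta)\tilde F_n+G_n .
\]
There is an $M'<M$ such that $F_n([-x,x])\le M'x^a$ for all $x$ and all large $n$. For $a=0$ this holds because the total mass tends to $M-\eta M_f$. For $a>0$ it follows from \eqref{lin} for $x$ below a small fixed number. For larger $x$ it follows from the uniform convergence in Step 1, from interiority of $f$, and from $G_n(\mathbb R)\to0$.

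Multiplying the frequency by an independent factor, uniform on $[1-\epsilon,1]$, turns $F_n$ into a measure with a density in $\FF(a,M)$ if $\epsilon$ is small. As $\epsilon\to0$ the covariance matrices converge to that of $F_n$, which is positive definite. The Gaussian laws therefore converge in total variation. Hence $\varphi_n$ rejects with probability at most $\alpha$ when $\beta=0$ and the errors have spectral measure $F_n$.

\emph{Step 3: the law of $(\check\beta,D)$ under $F_n$.} Write the errors as $u^\circ_t+g(t)$. Here $u^\circ$ has spectral measure $F_n-G_n$, and $g$ is an independent smooth stationary Gaussian process on $\mathbb R$ with spectral measure $G_n$. Put $\xi_i=g^{(i)}(0)$ and $h_t=g(t)-\sum_{i\le m}\xi_it^i/i!$. Taylor's formula for $e^{\iota t\omega}$ gives
\[
E\|h\|^2\le n^{2m+3}L_n^2\int\omega^{2m}dG_n\lesssim(nL_n)^2\to0 .
\]
The covariance matrix of $u^\circ$ is at least $2\pi\eta(\min f)I_n$, with $I_n$ here the identity matrix. Conditioning on $g$, we see that deleting $h$ changes the law of the data by $o(1)$ in total variation.

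After this deletion, $D=\Delta^mu^\circ+\xi_me$, which has covariance matrix
\[
\Gamma-(1-\eta)\lambda_nee'+(s^2-\eta)\lambda_nee'=\Gamma+(s^2-1)\lambda_nee'=:\Gamma_s .
\]
Also $\check\beta=\xi_d+\check\beta(u^\circ)+O(n)\xi_m$. The last term is $O_P(n^{-d-1/2})$. So is $\check\beta(u^\circ)$: for the component with density $\eta f$ use Lemma \ref{lem:basic}, and for the other component use Part 3 of Lemma \ref{lem:var} together with $\int|w^\wedge|^2d\nu_n\le w'\Gamma w$. Both terms are thus $o_P(\sigma_n)$. By symmetry of $G_n$, $\xi_d\sim N(0,\sigma_n^2)$ is independent of $(\xi_m,u^\circ)$. The law of $(\check\beta,D)$ is therefore within $o(1)$ of $N(0,\sigma_n^2)\otimes N(0,\Gamma_s)$ in total variation.

\emph{Step 4: comparison with the alternative.} Now let $u$ have spectral density $f$, let $D=\Delta^mu$, and let $\xi\sim N(0,\sigma_n^2)$ be independent of $u$. The variable $Z=v'D/\sqrt{\lambda_n}$ is standard normal. The likelihood ratio of $N(0,\Gamma_s)$ with respect to $N(0,\Gamma)$ is
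\[
\ell(Z)=s^{-1}\exp\{(1-s^{-2})Z^2/2\}.
\]
By Steps 2 and 3,
\[
\alpha+o(1)\ge E[\varphi_n(\xi,D)\ell(Z)]=E[\varphi_n(\xi+\check\beta(u),D)\ell(Z)]+o(1).
\]
The equality holds because the difference is at most $E[\ell(Z)\min\{1,|\check\beta(u)|/\sigma_n\}]$, and $\ell(Z)$ has a fixed integrable law.

Given $\xi$, the pair $(\xi+\check\beta(u),D)$ is distributed as $(\check\beta,D)$ under $f$ with $\beta_d=\xi$. On $\{|\xi|\ge b\rho_n\}$ the conditional rejection probability is thus at least $q'$. Since $\ell$ is nondecreasing in $|Z|$, the Neyman--Pearson lemma bounds the conditional expectation of $\varphi_n\ell(Z)$ from below by
\[
E[\mathbf 1\{|Z|\le H^{-1}(q')\}\ell(Z)]=H(H^{-1}(q')/s).
\]
Hence $\alpha+o(1)\ge\bar H(b\rho_n/\sigma_n)H(H^{-1}(q')/s)$. Using \eqref{sig} and letting $\eta\to0$ proves \eqref{goal}. $\blacksquare$

\begin{lemma}\label{lem:const}
$\kappa\max_{s>0}G(B,z_*,s)=\alpha$.
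\end{lemma}

\noindent\textbf{Proof:} The density of $\log|Z|$ is log-concave, and hence so are its distribution and survival functions. Thus $\log G(B,x,s)$ is concave in $\log s$. Its derivative at $s=1$ is $\theta BH'(B)/\bar H(B)-xH'(x)/H(x)$, which is positive for large $x$. In particular, $z_*$ exists. If $z_*=z$, then $\kappa=1$ and the maximum is attained at some $s\ge1$, so \eqref{B} gives the claim. If $z_*>z$, the derivative is negative for $x=z$, and \eqref{B} reads $q\bar H(B)=\alpha$. For $x=z_*$ the derivative is zero, and so $\kappa\max_sG(B,z_*,s)=\kappa\bar H(B)H(z_*)=\alpha$. $\blacksquare$

\begin{lemma}\label{lem:M}
Let $a=0$. Then $\Pr(\hat M\ge F_f(1/n))\to1$ uniformly over $f\in\FF(0,M)$. For interior $f$, $\hat M\to M_f$ in probability.
\end{lemma}

\noindent\textbf{Proof:} Let $f_y$ and $\gamma_y$ be the spectral density and the autocovariances of $(y_t)$, and put $\hat\gamma=\sum y_t^2/n'$. The transfer function lies in $[0,1]$ and is at most $n^{-3/2}$ on $[-1/n,1/n]$. Hence $\gamma_y(0)\le M-F_f(1/n)+Mn^{-3}$.

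Let $k_y(\omega)=E|\sum y_te^{\iota t\omega}/n'|^2$ and $\bar k=\max k_y$. Then
\[
\Var\hat\gamma=\frac2{n'^2}\sum_{s,t}\gamma_y(s-t)^2=2\int k_yf_y\le2M\bar k .
\]
At a maximizer of $k_y$, the real or the imaginary part of $\sum y_te^{\iota t\omega}/n'$ has variance at least $\bar k/2$. So $Q^2\ge\bar kZ^2/2$ for some standard normal $Z$. By Chebyshev's inequality,
\[
\Pr(\hat\gamma-\gamma_y(0)>Q\log n)\le2M/\log n+\Pr(Z^2\le2/\log n).
\]
This proves the first claim.

If $f\in\FF_+$, then $\sum_l\gamma_y(l)^2$ is bounded in $n$, and each $\sum_ty_ty_{t+l}/n'$ has variance $O(1/n)$, uniformly in $l$. Dominated convergence gives $\gamma_y(0)\to\gamma_f(0)$, so $\hat\gamma\to\gamma_f(0)$. Finally, $EQ^2\le n'^{-2}\sum_{|l|<n'}E|\sum_ty_ty_{t+l}|=O(n^{-1/2})$. $\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:sharp}, Part 2:} We first show that $\limsup C_n\le B$. Fix $C>B$, and choose $\eta\in(0,1)$ with $C'=C\{(1-\eta)/(1+\eta)\}^\theta>B$. Under the null hypothesis we may take $Y=u$. For $f\in\FF(a,M)$, decompose $u=u^-+u^+$ into independent processes with spectral densities
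\[
f^-=f\,\mathbf 1\{|\omega|\le1/(n\log n)\},\qquad f^+=f-f^-,
\]
either of which may vanish. Put $\varsigma=\sd V_m(u)$ and $\varsigma_-=\sd V_m(u^-)\le\varsigma$. Let $M^-=M$ if $a>0$ and $M^-=\int f^-$ if $a=0$. All bounds that follow are uniform in $f$.

By Part 3 of Lemma \ref{lem:var}, $\sd\check\beta(u^+)\le\varsigma n\log n$. The statistic $\hat s$ is a seminorm that vanishes on polynomials of degree at most $m$ and satisfies $\hat s(x)\le\|c_n\|\|x\|$. Taylor's formula therefore gives
\[
E\hat s(u^-)^2\le\|c_n\|^2n^{2m+3}\int\omega^{2m+2}f^-
\lesssim(\log n)^{-2}\int\omega^{2m}f^-\lesssim(\log n)^{-2}\varsigma^2 .
\]
The last step uses $|w^\wedge|\ge1-n|\omega|$. Since $V_m/\varsigma$ is standard normal, these bounds and Lemma \ref{lem:M} show that
\begin{equation}\label{good}
|\check\beta(u^+)|\le n(\log n)^2|V_m|/z_*,\qquad
\hat s(u^-)\le\eta|V_m|/z_*,\qquad\hat M\ge M^-
\end{equation}
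hold with probability tending to one.

Put $S=\hat s(u^+)$. If \eqref{opt} and \eqref{good} both hold, then $|S-\hat s|\le\eta\hat s$, and consequently
\begin{equation}\label{cond}
|\check\beta(u^-)|>C\,\Psi_{M^-}\Bigl(\frac S{1+\eta}\Bigr),\qquad
|V_m(u^-)+V_m(u^+)|\le\frac{z_*S}{1-\eta}.
\end{equation}
Condition on $u^+$. If $S=0$ or $\varsigma_-=0$, \eqref{cond} has probability zero. Otherwise, Lemma \ref{lem:var} shows that the two events are independent and that $\sd\check\beta(u^-)\le\Psi_{M^-}(\varsigma_-)$. The second event is most likely when $V_m(u^+)=0$. The conditional probability of \eqref{cond} is therefore at most $G(C',z_*,s)$ with $s=(1-\eta)\varsigma_-/S$. It follows that the size of $\varphi_{n,C}$ is at most $\kappa\max_sG(C',z_*,s)+o(1)$. By Lemma \ref{lem:const} this is eventually below $\alpha$. Thus $\limsup C_n\le B$.

Now let $f$ be interior. We have $\|P\hat u\|=\|Pu\|+O_P(1)$. The mean of $\|Pu\|^2/k$ tends to $2\pi f(0)$ by Fej\'er's theorem, and its variance is at most $2(2\pi\max f)^2/k$. So $\hat s/s_n(f)\to1$ in probability, and $V_m/\hat s$ is asymptotically standard normal. By Lemma \ref{lem:M}, $\Psi_{\hat M}(\hat s)/\rho_n(f)\to1$. By \eqref{negl}, both $n(\log n)^2\hat s$ and $\check\beta-\beta_d$ are $o_P(\rho_n(f))$. None of these quantities depends on $\beta$. For $b>B$, the rejection probability therefore tends to $\kappa H(z_*)=q$, uniformly over $|\beta_d|\ge b\rho_n(f)$. $\blacksquare$

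\medskip
The next lemma provides the remaining lower bounds for Gaussian errors. For $A,L>0$ and $0\le\delta<1/2$, and for $n$ so large that $\omega_n\leq 1$, define
\[
\omega_n=Ln^{-(2m+1-2\delta)/(2m+a)},\qquad
g_n(\omega)=A\omega_n^{a-1}(1-|\omega|/\omega_n)_+ .
\]
Then $g_n\in\FF(a,2A)$ and $\gamma_{g_n}(k)=A\omega_n^a\{\sin(k\omega_n/2)/(k\omega_n/2)\}^2$. If $a=1/p$, it follows that
\begin{equation}\label{small}
\|g_n\|_{L^1}+\|\gamma_{g_n}\|_{\ell^p}\le K_pA,
\end{equation}
where $K_p$ depends only on $p$.

\begin{lemma}\label{lem:pert}
Suppose $f(\omega)|\omega|^{2\delta}$ is bounded away from zero, and let $0\le j\le d$. There are constants $K_1,K_2>0$, not depending on $(n,A,L)$, with the following property. Put
\[
v_n=K_1(AL^{2j+a})^{1/2}n^{-\theta_j(d+3/2-\delta)},\qquad\Lambda=K_2AL^{2m+a}.
\]
Then for every test $\varphi$ and all $b,x>0$,
\begin{align}
E_{0,f+g_n}\varphi&\ge\bar H(b/v_n)\pow_j(\varphi,b,f)-\Lambda^{1/2},\label{p1}\\
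1-E_{0,f+g_n}\varphi&\le H(b/v_n)+\Lambda/x+e^{x/2}\{1-\pow_j(\varphi,b,f)\}^{1/2}.\label{p2}
\end{align}
\end{lemma}

\noindent\textbf{Proof:} Write the errors as $u_t+g(t)$, where $u$ has density $f$ and $g$ is an independent smooth Gaussian process on $\mathbb R$ with density $g_n$. Let $\xi_i=g^{(i)}(0)$ and $h(t)=g(t)-\sum_{i\le d}\xi_it^i/i!$. Then $\Var\xi_j=\int\omega^{2j}g_n=v_n^2$ for a suitable $K_1$. Put $W=h'\Sigma(f)^{-1}h$, where here $h=(h(1),\dots,h(n))'$. We show that $EW\le\Lambda$.

Extend $h(0)=0,h(1),\dots,h(n)$ by reflection about $n$, and then by zeros, to a sequence $\tilde h$. The derivatives of $h$ up to order $d$ vanish at zero, so
\[
\|\Delta\tilde h\|^2\le2\int_0^nh^{(1)}(t)^2dt\le2n^{2d}\int_0^ng^{(m)}(t)^2dt .
\]
Now $W=\sup_y(y'h)^2/y'\Sigma(f)y$. Parseval's identity, the Cauchy--Schwarz inequality, the bound $|\omega|^{2\delta}\le n^{-2\delta}(1+n^2\omega^2)$, and \eqref{poinc} give
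\[
W\lesssim\int|\tilde h^\wedge|^2/f\lesssim n^{-2\delta}\bigl(\|\tilde h\|^2+n^2\|\Delta\tilde h\|^2\bigr)\lesssim n^{2-2\delta}\|\Delta\tilde h\|^2 .
\]
Hence $EW\lesssim n^{2m+1-2\delta}\int\omega^{2m}g_n\lesssim AL^{2m+a}$, with constants free of $A$ and $L$.

Given $g$, the data follow model \eqref{model} with $\beta=(\xi_0,\dots,\xi_d)$ and density $f$, shifted by $h$. The shift changes probabilities by at most $W^{1/2}$, which gives \eqref{p1}. Its likelihood ratio has second moment $e^W$. Applying the Cauchy--Schwarz inequality on $\{|\xi_j|\ge b,\ W\le x\}$ gives \eqref{p2}. $\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:long}:} By Lemma \ref{lem:basic}, $\sd V_m\lesssim n^{-m-1/2+\delta}$. Hence $\Psi_M(|V_m|)=O_P(r_n)$, and $\check\beta-\beta_d=O_P(r_n)$ by Lemma \ref{lem:var}. This proves Part 1. For Part 2 take $L=1$ and $2A\le M-M'$, so that $f+g_n\in\FF(a,M)$. By \eqref{p1}, $\limsup\pow_d(\varphi_n,b_n,f)\le\alpha+(K_2A)^{1/2}$. Let $A\to0$. $\blacksquare$

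\section{Appendix: Proofs for Section \ref{sec:trend}}

We first note that every $f\in\FF^p$ satisfies
\begin{equation}\label{oa}
F_f(\lambda)=o(\lambda^a)\qquad\text{as }\lambda\to0 .
\end{equation}
This is clear for $p=\infty$. For $p<\infty$ put $l=\lfloor\pi/\lambda\rfloor$. Comparison with the Fej\'er kernel bounds $F_f(\lambda)$ by a constant times $l^{-1}\sum_{|k|<l}|\gamma_f(k)|$. This is $o(l^{-1/p})$, as one sees by applying H\"older's inequality to all but finitely many terms. Since $\int\min\{1,(n\omega)^{-2}\}f=\int_0^1F_f(\min\{\pi,1/(n\sqrt y)\})\,dy$, Lemma \ref{lem:basic} and dominated convergence then give
\begin{equation}\label{Vi}
\sd V_i=o(n^{-i-a/2}),\qquad0\le i\le m .
\end{equation}
Only weak stationarity has been used here.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:poly}:} 1. Let $\varsigma=\sd V_m$, which is positive and tends to zero. Splitting the integral at $|\omega|=\lambda$ gives, for $i\le d$,
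\[
\Var V_i\le\lambda^{2i}F_f(\lambda)+(2\lambda/\pi)^{2i-2m}\varsigma^2 .
\]
Take $\lambda=L\varsigma^{2/(2m+a)}$, use \eqref{oa}, and then let $L\to\infty$. This shows $\sd V_i=o(\varsigma^{\theta_i})$. By \eqref{Vi}, $n\varsigma^{2/(2m+a)}\to0$, so $n^{i-j}\varsigma^{\theta_i}\lesssim\varsigma^{\theta_j}$ for $i\ge j$. Part 3 of Lemma \ref{lem:basic} now yields
\begin{equation}\label{num}
\tilde\beta_j-\beta_j=o_P(\varsigma^{\theta_j}).
\end{equation}

Next we show that
\begin{equation}\label{den}
\varsigma/(|V_m|+n^{-m-1/2})=O_P(1).
\end{equation}
It suffices to consider subsequences along which $\varsigma n^{m+1/2}\to\infty$. Each coefficient in the expansion of $V_m/\varsigma$ in the innovations is at most $\|c_n\|\|\psi\|/\varsigma\to0$ in absolute value. The conditional variances sum to one, and uniform integrability gives the Lindeberg condition. By the martingale central limit theorem \citep[Corollary 3.1]{HH80}, applied after truncating the series, $V_m/\varsigma$ is asymptotically standard normal. This proves \eqref{den}.

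Finally, $\hat\sigma^2\to\gamma_f(0)$ in probability. Indeed, the weak law for uniformly integrable martingale differences applies to $\varepsilon_t^2-1$ and to $\varepsilon_t\varepsilon_{t-k}$, $k\geq1$. It gives $n^{-1}\sum u_t^2\to\gamma_f(0)$ for finite moving averages, and the general case follows by approximation in $L^2$. The projection onto the regressors is negligible, because every unit vector $x\in\mathbb R^n$ satisfies $n^{-1}\Var(x'u)\le\int f\,\mathbf 1\{f>\sqrt n\}+2\pi/\sqrt n$.

Together with \eqref{num} and \eqref{den}, this gives $T_n\to0$ if $\beta_j=0$. If $f$ is bounded, then $\varsigma\lesssim n^{-m-1/2}$. The denominator of $T_n$ and $\tilde\beta_j-\beta_j$ are then both $O_P(r_n)$, and neither depends on $\beta$. The claim on power follows.

2. The space $\FF^p$ is a complete metric space with the point zero removed, and hence a Baire space. The set $\FF_{\rm MA}$ is dense in it, as one sees by taking Fej\'er means and adding a small constant. For each $n$ the map $f\mapsto E_{0,f}\varphi_n$ is continuous. The sets
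\[
\mathfrak C_k=\{f\in\FF^p:E_{0,f}\varphi_n\le\alpha+\epsilon\text{ for all }n\ge k\}
\]
are thus closed, and they cover $\FF^p$. The union $U$ of their interiors is therefore open and dense.

Let $f\in U\cap\FF_+$, and take $\delta=0$ and $L=1$. By \eqref{small}, if $A$ is small enough, then $f+g_n$ lies in one fixed $\mathfrak C_k$ for all $n$. By \eqref{p1}, $\limsup\pow_j(\varphi_n,b_n,f)\le\alpha+\epsilon+(K_2A)^{1/2}$. Let $A\to0$.

3. The sets $U_k=\bigcup_{n\ge k}\{f\in\FF^p:E_{0,f}\varphi_n>1-1/k\}$ are open. By Baire's theorem it suffices to show that they are dense. Let $f\in\FF_{\rm MA}$, $A>0$, and $\delta=0$, and pass to a subsequence on which $b_n/r_n$ is bounded. As $2j+a>0$, we can choose $L$ so large that $H(b_n/v_n)<1/(3k)$ along it. Then choose $x$ with $\Lambda/x<1/(3k)$. By \eqref{p2}, $f+g_n\in U_k$ for large $n$ in the subsequence. By \eqref{small}, this point is within $K_pA$ of $f$. Since $A$ is arbitrary and $\FF_{\rm MA}$ is dense, the claim follows. $\blacksquare$

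\medskip
\noindent\textbf{Proof of the last claim in Remark \ref{rem:poly}(ii):} By scale invariance assume $\gamma_f(0)=1$. H\"older's inequality gives $\sd V_d\le(\sd V_m)^{d/m}$, so $|V_d|/|V_m|^{d/m}$ is tight under the null hypothesis, uniformly in $n$ and $f$. Next, $n\hat\sigma^2\ge4^{-m}\|\Delta^mu\|^2$, and Jensen's inequality gives $\Var(\Delta^mu)_t\ge(2-2\bar\rho)^m$. Hence $E\hat\sigma^2$ is bounded away from zero. A nonnegative quadratic form $W$ in centered Gaussian variables with $EW=1$ satisfies $\Pr(W\le\epsilon)\le E\exp(1-W/\epsilon)\le\exp(1)\sqrt{\epsilon/2}$. Thus $1/\hat\sigma$, and with it $T_n$, is uniformly tight. $\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:cyc}:} Let $\mu(t)=\sum\beta_jt^j/j!$. The mean of $e^{-\iota\omega_0t}Y_t$ is $\{\mu(t)+\overline{\mu(t)}e^{-2\iota\omega_0t}\}/2$. By the choice of $R$, $Y_t^*=\mu(t)+u_t^*$ for $1\le t\le n-2m+1$, where
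\[
Eu_s^*\overline{u_t^*}=\int e^{\iota(s-t)\omega}f^*(\omega)\,d\omega,\qquad
f^*(\omega)=|R(e^{\iota\omega})|^2f(\omega+\omega_0),
\]
with $f$ extended periodically. The Fourier coefficients of $f(\cdot+\omega_0)$ have the same moduli as those of $f$, so $f^*$ satisfies \eqref{oa}. It is bounded if $f$ is. The proofs of \eqref{Vi} and \eqref{num} use only the formula $E|V_i-EV_i|^2=\int\chi^{2i}|w^\wedge|^2f^*$, and so they carry over. In terms of $u$, the coefficient vector of $V_m$ still has norm $O(n^{-m-1/2})$. We obtain \eqref{den} by applying the central limit theorem to whichever of $\operatorname{Re}V_m$ and $\operatorname{Im}V_m$ has the larger variance. The argument for $\hat\sigma$ applies to any fixed number of regressors. This proves Part 1.

For Parts 2 and 3, replace $g(t)$ in Lemma \ref{lem:pert}, with $\delta=0$, by $\operatorname{Re}\{e^{\iota\omega_0t}(g_{[1]}(t)+\iota g_{[2]}(t))\}$, where $g_{[1]}$ and $g_{[2]}$ are independent copies of $g$. This process is stationary with autocovariances $\gamma_{g_n}(k)\cos(\omega_0k)$, so \eqref{small} persists. It equals a trend \eqref{cyc} with $\operatorname{Re}\beta_j\sim N(0,v_n^2)$, plus a remainder whose norm is at most the sum of the norms of the two Taylor remainders. These have second moments $\lesssim AL^{2m+a}$, by the proof of Lemma \ref{lem:pert} for constant $f$. As $\Sigma(f)^{-1}$ is bounded for $f\in\FF_+$, \eqref{p1} and \eqref{p2} hold with a different $K_2$. The category arguments are unchanged. $\blacksquare$

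\medskip
\noindent\textbf{Proof of Theorem \ref{thm:gen}:} Part 1 follows from \eqref{Vi} and Part 3 of Lemma \ref{lem:basic}.

For Part 2, let $u^{(1)}$ be standard Gaussian white noise and $n_1=1$. Suppose that $k\ge2$, and that a finitely dependent process $u^{(k-1)}$ and an integer $n_{k-1}$ have been constructed. Put $\epsilon_k=2^{-k}/(kn_{k-1})$. For an $n>n_{k-1}$ to be chosen, let $L=k^2n$ and
\[
v^{(k)}_t=\epsilon_kL^{-a/2}\sum_{i=0}^{L-1}(i/L)^j\eta_{t-i},
\]
with $0^0=1$. The $\eta_s$ are independent of each other and of $u^{(k-1)}$. Each is a standard normal variable with probability $k/L$, and is zero otherwise. Set $u^{(k)}=u^{(k-1)}+v^{(k)}$.

The variable $\eta_s$ acts on the times $s,\dots,s+L-1$. For $2(n-1)$ values of $s$ this interval covers part, but not all, of $\{1,\dots,n\}$. For at least $L/2$ values it covers all of it. With probability at least $1-2/k-e^{-k/2}$, all $\eta_s$ of the first kind vanish and some $\eta_s$ of the second kind does not. In that case $v^{(k)}$ is a polynomial of degree $j$ on $\{1,\dots,n\}$. Given the set of nonzero $\eta_s$, its coefficient of $t^j/j!$ is normal with standard deviation at least $\epsilon_k(k^2n)^{-j-a/2}$. Since $b_n=o(n^{-j-a/2})$ and the tests are consistent for the errors $u^{(k-1)}$, we can choose $n=n_k$ so large that
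\[
E\varphi_{n_k}(u^{(k)})\ge1-3/k-e^{-k/2}.
\]

The process $v^{(k)}$ has variance at most $k\epsilon_k^2L^{-a}$ and fewer than $2L$ nonzero autocovariances. Its spectral density thus has norm at most $3k\epsilon_k^2$ in $\FF^p$. Hence $u=u^{(1)}+\sum_{k\ge2}v^{(k)}$ is well defined and has a spectral density in $\FF^p$. It is a stationary function of an i.i.d.\ sequence, and is therefore ergodic. On $\{1,\dots,n_k\}$ we have $E\|u-u^{(k)}\|^2\le n_k\sum_{l>k}l\epsilon_l^2\le4^{-k}$. Conditioning on everything except $u^{(1)}$, we conclude that the laws of $u$ and $u^{(k)}$ on this window differ by at most $2^{-k}$ in total variation. Thus $E\varphi_{n_k}(u)\to1$. $\blacksquare$

\end{document}
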